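\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\begin{center}
{\bf Horizons and phase transitions of dyonic black holes\\
with logarithmic and general nonlinear electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sharp bounds are obtained for spherically symmetric dyonic black holes in general relativity coupled to any convex Lagrangian ${\cal L}({\cal F})$ with a Maxwell limit. They depend only on the charge ratio $n=q_m^2/q_e^2$. There are at most two horizons if $n\le27$ and $\Lambda\le0$, and at most three if $n\le3$. For $\Lambda=0$ the heat capacity has exactly one singular point if $4n^2-11n+1\le0$. Outside each range the corresponding number can be arbitrarily large. For logarithmic electrodynamics we find the metric in closed form. We prove that this model has at most four horizons (five if $\Lambda>0$), three heat capacity singularities at $\Lambda=0$, and three critical points, and we find the exact charge ratios for which these numbers are reached. A triple point exists if and only if $n$ lies outside an interval with algebraic endpoints. The endpoints give tricritical points.
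\end{abstract}

\section{Introduction}

Black holes (BHs) in nonlinear electrodynamics (NED) are harder to describe when they carry both electric and magnetic charges, because the field invariant ${\cal F}$ is then known only implicitly. Bronnikov \cite{Br} reduced the dyonic problem for a Lagrangian ${\cal L}({\cal F})$ to quadratures and noted that ${\cal F}$ can serve as the radial coordinate. Kruglov \cite{Kr} treated the logarithmic model of Soleng \cite{So}. He gave the metric as an integral, expanded it at large distances, and used plots to exhibit up to two horizons and a maximum of the temperature for selected parameters. Born--Infeld-type and rational models were considered in \cite{Kr2}. The recent paper \cite{Br2} surveys these solutions and leaves the mass integral of the logarithmic model unevaluated. For equal charges the Reissner--Nordstr\"om (RN) metric is a solution in all such theories \cite{Br2}, \cite{RT}. For Euler--Heisenberg dyons, a mass function of Lauricella type and configurations with three horizons are known; see \cite{Luo}, \cite{MS} and references therein.

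Causal NED allows at most two horizons in the asymptotically flat case, because the field energy outside a sphere is then a convex function of the radius \cite{HHK}, \cite{RT}. This theorem does not cover nonlinear Lagrangians ${\cal L}({\cal F})$, which violate the strong-field causality condition \cite{SPL}. Specially designed Lagrangians give many horizons \cite{NO}, \cite{Gao} and multicritical points \cite{TWM}. Several critical radii and triple points have also been reported for dyons in particular models \cite{Pa}--\cite{CGR}.

In this paper we show that the charge ratio alone controls the numbers of horizons and of heat capacity singularities in every convex theory ${\cal L}({\cal F})$, and we find the best constants. For the model of \cite{Kr} we evaluate the metric and determine these numbers for all charge ratios. With a cosmological constant we also find exactly when it has several critical points and triple points.

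Section 2 introduces the theories and their radial fields. The metric and its horizons are studied in Section 3, and thermodynamics in Section 4. Section 5 collects the results.

Gaussian units with $c=\hbar=k_B=1$ and the signature $(-,+,+,+)$ are adopted. Both charges are nonzero throughout. Decimal values of constants are given for orientation and are not used in the proofs.

\section{The models of nonlinear electrodynamics}

Let the Lagrangian density be
\begin{equation}
{\cal L}=-\beta^2\ell(f),\qquad f=\frac{{\cal F}}{\beta^2},\qquad {\cal F}=\frac{\mathbf B^2-\mathbf E^2}{2},
\end{equation}
with $\beta>0$. We call the theory \emph{admissible} if $\ell$ is smooth on an open interval containing $0$ and
\begin{equation}
\ell(0)=0,\qquad \ell_f(0)=1,\qquad \ell_f>0,\qquad \ell_{ff}\le0 .
\label{adm}
\end{equation}
We also require the interval to be maximal: $\ell_f\to\infty$ at a finite left endpoint, and $\ell_f\to0$ at a finite right endpoint. Conditions (\ref{adm}) express the Maxwell limit, positive permittivity and convexity of ${\cal L}$. They imply
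\begin{equation}
f\ell_f\le\ell\le f .
\label{conc}
\end{equation}
The permeability $u=1/\ell_f$ is a nondecreasing function of $f$, and $\mathbf E=u\mathbf D$. Examples are
\begin{equation}
\ell_f=(1+\sigma f)^{-1/\sigma}\quad(\sigma>0),\qquad \ell_f=e^{-f}\quad(\sigma=0).
\label{fam}
\end{equation}
The values $\sigma=0$, $1/2$, $1$, $2$ give the exponential, rational, logarithmic and Born models. In the logarithmic model $\ell=\ln(1+f)$ and $u=1+f$.

For radial fields the field equations give $D=q_e/r^2$ and $B=q_m/r^2$, where $r$ is the areal radius. We introduce the dimensionless variables
\begin{equation}
x=\frac r{r_0},\qquad r_0=\sqrt{\frac{|q_e|}{\beta}},\qquad s=\frac1{x^2},\qquad n=\frac{q_m^2}{q_e^2}.
\end{equation}
A prime will denote $d/ds$, and subscripts $f$ and $x$ denote derivatives. The invariant obeys
\begin{equation}
2f=s^2\left(n-u(f)^2\right).
\label{con}
\end{equation}
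The function $2f+s^2(u^2-n)$ has a positive $f$-derivative. It is negative near the left end of the domain and positive near the right end. Hence (\ref{con}) has a unique solution for each $s$, smooth in $s^2\ge0$. For $n=1$ it is $f=0$, which gives the RN solution. That solution obeys all the bounds below, so we take $n\ne1$. Then $f$ has the sign of $n-1$ for $s>0$.

Define
\begin{equation}
v=\frac n{u^2}-1,\qquad k=\frac{2fu_f}{u},\qquad \lambda=\frac{su'}{u}.
\end{equation}
By (\ref{con}), $2f=s^2u^2v$. Thus $v\neq0$ lies between $0$ and $n-1$, and $kv\ge0$. Differentiation gives $sf'=s^2u^2(v-\lambda)$, so that $\lambda=k(v-\lambda)/v$. Therefore
\begin{equation}
\lambda=\frac{kv}{k+v},\qquad 0\le\frac\lambda v<1,\qquad sv'=-2\lambda(1+v).
\label{lam}
\end{equation}
In units of $\beta^2/4\pi$, the energy density and the tangential pressure are
\begin{equation}
\rho=us^2+\ell,\qquad p=\frac{ns^2}{u}-\ell .
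\label{rp}
\end{equation}
From (\ref{lam}) and (\ref{rp}) one finds
\begin{equation}
\rho'=s\left(u+\frac nu\right),\qquad p=s\rho'-\rho,\qquad \rho''=u(2+v-v\lambda).
\label{id}
\end{equation}
In particular $\rho'\ge2\sqrt n\,s$, and so
\begin{equation}
\rho\ge\sqrt n\,s^2,\qquad \rho=\tfrac12(1+n)s^2+{\cal O}(s^4)\quad(s\to0).
\label{asy}
\end{equation}

Two constructions of admissible theories will be needed to show that our bounds are optimal. In both, $n$ is fixed.

\emph{Prescribing values at one point.} Take $u_0$ strictly between $1$ and $\sqrt n$, and put $v_0=n/u_0^2-1$. Take $\lambda_0$ strictly between $0$ and $v_0$, and $a$ strictly between $1$ and $1/u_0$. Then some admissible theory has a point $s_0$ at which
\begin{equation}
u=u_0,\qquad \lambda=\lambda_0,\qquad \ell=af .
\label{data}
\end{equation}
Indeed, let $f_0={\rm sign}(n-1)$. Choose a smooth, positive, nonincreasing function $\ell_f$ on $\mathbb R$ with $\ell_f(0)=1$, $\ell_f(f_0)=1/u_0$ and mean value $a$ between these points. Its negative slope at $f_0$ is still free, and we fix it so that $k=\lambda_0v_0/(v_0-\lambda_0)$. Then (\ref{data}) holds at $s_0^2=2f_0/(n-u_0^2)$.

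\emph{Deforming the density.} Suppose $\lambda\ne0$ on a compact interval around $s_0$. Let $\tilde\rho-\rho$ be smooth, supported inside this interval and small in $C^2$. Since $u^2\ne n$, the equation $\tilde u+n/\tilde u=\tilde\rho'/s$ has a solution $\tilde u$ that is $C^1$-close to $u$. Put
\begin{equation}
\tilde f=\tfrac12s^2(n-\tilde u^2),\qquad \tilde\ell=\tilde\rho-\tilde us^2 .
\end{equation}
Differentiation gives $d\tilde\ell=d\tilde f/\tilde u$. The strict inequalities $0<\lambda/v<1$ persist, so $\tilde f'\neq0$ and $d\tilde u/d\tilde f>0$ on the interval. Near its ends nothing has changed. Hence $\tilde\ell(\tilde f)$ is an admissible Lagrangian with density $\tilde\rho$.

In particular, let a smooth function $\rho_*$ agree with $\rho$ to second order at $s_0$, and let $\chi$ be a cutoff equal to $1$ near $0$. The function $\chi((s-s_0)/\epsilon)(\rho_*-\rho)$ tends to zero in $C^2$ as $\epsilon\to0$. We may therefore deform the theory so that $\rho=\rho_*$ near $s_0$.

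\section{The dyonic solution and its horizons}

We take the action and the metric in the form
\begin{equation}
I=\int d^4x\sqrt{-g}\left(\frac{R-2\Lambda}{16\pi G}+\frac{{\cal L}}{4\pi}\right),\qquad
g=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2 .
\end{equation}
The Einstein equations reduce to $d(rA)/dr=1-\Lambda r^2-2G\beta^2r^2\rho$ \cite{Br}, \cite{Br2}. Their solution with mass $m$ is
\begin{equation}
xA=x-\mu+\frac{\Pi x^3}{3}+\gamma U(x),\qquad U(x)=\int_x^\infty y^2\rho(y^{-2})\,dy,
\label{A}
\end{equation}
\[
\mu=\frac{2Gm}{r_0},\qquad \Pi=-\Lambda r_0^2,\qquad \gamma=2G\beta|q_e| .
\]
For a given theory and a given $n$, every $\gamma>0$ is obtained by scaling the charges. Horizons are the positive zeros of $A$. By (\ref{asy}), $U\ge\sqrt n/x$, so $xA\to+\infty$ as $x\to0$. Also
\begin{equation}
(xA)_x=x^2\left(s+\Pi-\gamma\rho\right),\qquad U_{xx}=2xp .
\label{Ax}
\end{equation}

Let us first evaluate $U$ in the logarithmic model. There (\ref{con}) gives
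\begin{equation}
\frac1{x^4}=\frac{2(u-1)}{n-u^2},\qquad u=\frac{2x^4+n}{x^4+\sqrt{x^8+2x^4+n}} .
\label{ulog}
\end{equation}
Two integrations by parts, with the use of (\ref{id}), yield
\[
U=-\frac{x^3\rho}{3}+\frac23\int_x^\infty\left(u+\frac nu\right)\frac{dy}{y^2}
=-\frac{x^3\rho}{3}+\frac{2}{3x}\left(u+\frac nu\right)+\frac23\int_1^u\frac{n-\bar u^2}{\bar u^2\,x(\bar u)}\,d\bar u .
\]
Put $\delta=u-1$ and $\bar u=1+\delta\xi$. The last term becomes the Euler integral of the Lauricella function,
\[
F_D(a;b_1,b_2,b_3;a+1;z_1,z_2,z_3)=a\int_0^1\xi^{a-1}\prod_{i=1}^3(1-z_i\xi)^{-b_i}d\xi,\qquad z_i<1 .
\]
Thus the metric of \cite{Kr}, for either sign of $n-1$, is (\ref{A}) with
\begin{align}
U={}&\frac{u^2+2n}{3ux}-\frac{x^3}{3}\ln u+\frac{8(n-1)\delta}{15}\left(\frac{2\delta}{n-1}\right)^{1/4}\nonumber\\
&\times F_D\left(\frac54;-\frac34,-\frac34,2;\frac94;\frac{\delta}{\sqrt n-1},\frac{-\delta}{\sqrt n+1},-\delta\right).
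\label{closed}
\end{align}
At large $x$ this gives $U=(1+n)/(2x)-(n-1)^2/(40x^5)+\dots$, in agreement with the expansion in \cite{Kr}.

We return to an arbitrary admissible theory. Since $v\lambda<v^2$, Eq. (\ref{id}) gives
\begin{equation}
\rho''>u(2-v)(1+v).
\end{equation}
For $n\le3$ we have $-1<v\le2$, and so $\rho''>0$. By (\ref{Ax}) and Rolle's theorem, $A$ then has at most three zeros counted with multiplicity. Moreover $p>0$, because $p'=s\rho''$ and $p(0)=0$.

For $n>1$, elimination of $s$ from (\ref{con}) and (\ref{rp}) gives
\begin{equation}
p=\frac{u^2\ell}{n-u^2}\bigl(1-n\,h(f)\bigr),\qquad h(f)=\ell_f^2\left(1-\frac{2f\ell_f}{\ell}\right),\qquad f>0 .
\label{h}
\end{equation}
By (\ref{conc}),
\begin{equation}
h\le\ell_f^2(1-2\ell_f)\le\frac1{27}.
\label{27}
\end{equation}
Equality throughout would require $\ell=f$ and $\ell_f=1/3$ at the same point. But $\ell(f)=f$ forces $\ell_f=1$ on $[0,f]$. Hence $h<1/27$. Equations (\ref{h}) and (\ref{27}) also show that $p>0$ wherever $u<2$, for every $n$.

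If $nh<1$ everywhere, then $p>0$. For $\Pi\ge0$ we then have $(xA)_{xx}>0$, and there are at most two horizons. This last step is the convexity argument of \cite{HHK}, \cite{RT}.

If instead $nh(f)>1$ for some $f>0$, then $u(f)^2<n$. This value of $f$ therefore occurs in the solution, and $U_{xx}<0$ on some interval. Draw the line through two points of the graph of $U$ over that interval. As $U$ is positive and decreasing, the line has the form $(\mu-x)/\gamma$ with $\mu,\gamma>0$. For these parameters and $\Pi=0$, the function $xA$ is positive between the two points and negative just outside them. It tends to $+\infty$ at $0$ and at $\infty$, so it has at least four zeros.

Next we show that $3$ and $27$ are optimal. For any $s_0=x_0^{-2}$ choose
\begin{equation}
\gamma=\frac1{\rho'(s_0)},\qquad \Pi=-\gamma p(s_0),\qquad \mu=x_0+\frac{\Pi x_0^3}{3}+\gamma U(x_0).
\label{par}
\end{equation}
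Here $\mu>0$, since $\Pi x_0^2=-p/(p+\rho)>-1$. With this choice
\begin{equation}
A(x_0)=0,\qquad (xA)_x=\gamma x^2(\rho_{\rm tan}-\rho),
\label{tan}
\end{equation}
where $\rho_{\rm tan}(s)$ is the tangent line to $\rho$ at $s_0$.

Let $n>3$. In (\ref{data}) take $1<u_0<\sqrt{n/3}$, so that $v_0>2$, and take $\lambda_0=1+2/v_0<v_0$. Then $\rho''(s_0)=0$. Deform the theory so that $\rho=\rho_{\rm tan}$ near $s_0$. By (\ref{tan}), $A$ vanishes on an interval. Now add $\epsilon\varphi(x)$ to $U$, where $\varphi$ is smooth, is supported in this interval and has any desired number of simple zeros. This changes $\rho$ by $-\epsilon\varphi_x/x^2$, which is an admissible deformation for small $\epsilon$. All the simple zeros of $\varphi$ become simple zeros of $A$. By Sard's theorem, a small change of $\mu$ removes any remaining degenerate zeros.

The sign of $\Lambda$ in this construction is the sign of $p(s_0)$. Taking $u_0<2$ gives $\Lambda>0$. If $n>27$, we can instead take $u_0$ close to $\sqrt{n/3}$ and
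\[
a=\frac{2n}{u_0(n-u_0^2)} .
\]
This number exceeds $1/u_0$ and is close to $\sqrt{27/n}<1$, so it is allowed in (\ref{data}). It makes $p(s_0)=0$, that is, $\Lambda=0$. We have proved the following.

\begin{result}
In every admissible theory, counting multiplicity, there are at most two horizons if $n\le27$ and $\Lambda\le0$, and at most three if $n\le3$ and $\Lambda$ is arbitrary. For each $n>27$ with $\Lambda=0$, and each $n>3$ with $\Lambda>0$, there are admissible theories with arbitrarily many nondegenerate horizons.

In a given theory the two-horizon bound holds whenever $nh(f)<1$ for all $f>0$. If $nh(f)>1$ somewhere, some solution with $\Lambda=0$ has at least four horizons.
\end{result}

For the usual models the number of horizons stays bounded for all $n$. Assume that $\ell_{ff}<0$ for $f>0$ and that $k$ is a concave function of $\eta=\ln u$ for $\eta>0$. The family (\ref{fam}) has this property, since $k=2(1-e^{-\sigma\eta})/\sigma$, with $k=2\eta$ at $\sigma=0$. It is enough to consider $n>3$. With $w=1+v=ne^{-2\eta}$, Eqs. (\ref{lam}) and (\ref{id}) give
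\begin{equation}
\rho''=\frac{u}{k+v}\left[w^2-1-kw(w-3)\right].
\label{rho2}
\end{equation}
Thus $\rho''\le0$ exactly when $w>3$ and $k\ge K$, where
\[
K=\frac{w^2-1}{w(w-3)}=1+\frac1{3w}+\frac83\sum_{j\ge0}\frac{3^j}{w^{j+1}} .
\]
The series shows that $d^2K/d\eta^2>0$, so $k-K$ has a negative second derivative in $\eta$. Also $\eta'>0$. Hence $\rho''$ has at most two zeros, counted with multiplicity. By (\ref{Ax}) and Rolle's theorem, $A$ has at most five. If $\Pi\ge0$, then $xA$ is positive at both ends, so the number is even and at most four.

Five horizons do occur whenever $\rho''$ takes a negative value. At the infimum of the set where $\rho''<0$ we have $p=\int s\rho''ds>0$. So there is a point $s_0$ with $\rho''(s_0)<0$ and $p(s_0)>0$. With the parameters (\ref{par}) we have $\Pi<0$, and $xA$ increases through a triple zero at $x_0$. It has further sign changes on both sides, because it tends to $+\infty$ at $0$ and to $-\infty$ at $\infty$. Lower $\Pi$ slightly and adjust $\mu$ to keep $A(x_0)=0$. The slope at $x_0$ becomes negative, and the triple zero splits into three.

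In the family (\ref{fam}) with $\sigma\ge2$ we have $k<1<K$, so $\rho''>0$ for all $n$. For $\sigma<2$ the ratio $f\ell_f/\ell$ tends to a limit smaller than $1/2$ as $f\to\infty$. Then $h>0$ at large $f$, and for large $n$ both $p$ and $\rho''$ take negative values.

In the logarithmic model, (\ref{h}) shows that $p$ takes negative values exactly when $n>n_4$, where
\begin{equation}
\frac1{n_4}=\max_{u>1}\frac1{u^2}\left(1-\frac{2(u-1)}{u\ln u}\right),\qquad n_4\approx402 .
\label{n4}
\end{equation}
The value $u=e^2$ gives the simple bound $n_4\le e^6$. Next, $k=2(1-1/u)$ and $n=wu^2$. So (\ref{rho2}) is negative exactly when
\[
w>3+2\sqrt2,\qquad n>\frac{4w^3(w-3)^2}{(w^2-6w+1)^2}.
\]
The derivative of the last expression has the sign of $(w-1)(w^2-14w+9)$. Its minimum is at $w=7+2\sqrt{10}$ and equals
\begin{equation}
n_5=\frac{419+130\sqrt{10}}{8}\approx103.8 .
\label{n5}
\end{equation}
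The functions $p$ and $\rho''$ are analytic and have isolated zeros. Hence $U(x)$ is strictly convex for all $n\le n_4$, and $\rho(s)$ is strictly convex for all $n\le n_5$. In these ranges there are at most two ($\Lambda\le0$) and three distinct horizons, respectively.

\begin{result}
If $\ell_{ff}<0$ and $k$ is concave in $\ln u$ for $f>0$, there are at most four horizons for $\Lambda\le0$ and at most five for $\Lambda>0$. In the family (\ref{fam}) these bounds are attained if and only if $\sigma<2$. The logarithmic model has solutions with four distinct horizons and $\Lambda=0$ if and only if $n>n_4$. It has solutions with five distinct horizons if and only if $n>n_5$.
\end{result}

\section{Thermodynamics}

From now on $\Lambda\le0$ and $x$ denotes the horizon radius. The mass $\mu(x)$ is fixed by $A(x)=0$. The Hawking temperature $T_H$, written as $\tau=4\pi r_0T_H$, obeys
\begin{equation}
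\tau=x(s+\Pi-\gamma\rho),\qquad \mu_x=x\tau .
\label{T}
\end{equation}
If $\tau>0$ on $[x,\infty)$, then $\mu$ increases there, so $x$ is the outermost horizon, that is, the event horizon. We introduce
\begin{equation}
W=2s\rho'-\rho,\qquad Y=sW'-W=2s^2\rho''-p,\qquad Z=W''=3\rho''+2s\rho''' .
\end{equation}
Then
\begin{equation}
\tau_x=\Pi-s+\gamma W,\qquad Y'=sZ,\qquad U_{xxx}=-2Y,\qquad U_{xxxx}=\frac{4Z}{x^5}.
\label{Tx}
\end{equation}
With the entropy $S=\pi r_0^2x^2/G$, the heat capacity is $C_q=2S\tau/(x\tau_x)$. Its singular points, the event horizons with $\tau>0$ and $\tau_x=0$, are called Davies points \cite{Da}. They are the second-order phase transitions considered in \cite{Kr}. The temperature curves of that paper keep $m/(q_e^{3/2}\sqrt\beta)$ fixed and let $G\beta q_e$ vary. Here $G$, $\beta$ and the charges are fixed, as the definition of $C_q$ requires.

Let $\Lambda=0$. The Davies points solve $W/s=1/\gamma$, and $(W/s)'=Y/s^2$. By (\ref{asy}), $\tau\to-\infty$ as $x\to0$ and $\tau\to0^+$ as $x\to\infty$. So $\tau$ always has a positive maximum. If $W/s$ is strictly increasing, this is its only stationary point, and there is exactly one Davies point. From (\ref{rp}) and (\ref{id}),
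\begin{equation}
Y=us^2(3+v-2v\lambda)+\ell .
\label{Y}
\end{equation}
Using $\ell\ge f\ell_f=us^2v/2$ and $v\lambda<v^2$, we get
\begin{equation}
Y>\tfrac12us^2(6+3v-4v^2).
\end{equation}
The quadratic is concave, is positive at $v=0$, and equals $-(4n^2-11n+1)$ at $v=n-1$. Thus $Y>0$ everywhere if $4n^2-11n+1\le0$.

Suppose that $4n^2-11n+1>0$. For the data (\ref{data}),
\[
Y(s_0)=u_0s_0^2\left(3+v_0-2v_0\lambda_0+\tfrac12au_0v_0\right).
\]
As $u_0\to1$ we have $a\to1$ and $v_0\to n-1$. For $u_0$ close to $1$ the bracket is therefore positive at $\lambda_0=0$ and negative at $\lambda_0=v_0$. Choose $\lambda_0$ to make it vanish. The solutions of the differential equation $Y=0$ are $\rho_*=\alpha s+b\sqrt s$, and one of them agrees with $\rho$ to second order at $s_0$. Since $u_0<2$, we have $p(s_0)=-b\sqrt{s_0}/2>0$. Hence $b<0$, and $\rho>0$ gives $\alpha>0$.

Deform the theory so that $\rho=\rho_*$ near $s_0$, and set $\gamma=1/\alpha$. Then $\tau=-\gamma b$ is a positive constant on an interval. A further small deformation gives it any number of nondegenerate extrema there. These are event horizons: $u<2$ at all larger radii, so $(\rho/s)'=p/s^2>0$ and $\tau$ stays positive.

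\begin{result}
If $\Lambda=0$ and
\begin{equation}
\frac{11-\sqrt{105}}8\le n\le\frac{11+\sqrt{105}}8 ,
\label{win}
\end{equation}
every admissible theory has exactly one Davies point for every $\gamma$. For each $n$ outside this interval there are admissible theories with arbitrarily many.
\end{result}

In the rest of this section we consider the logarithmic model. The main step is to count the zeros of $Z$. Here $k=2(1-1/u)$, so $sk'=\lambda(2-k)$. Differentiating $1/\lambda=1/k+1/v$ and using (\ref{lam}), we obtain
\begin{equation}
s\lambda'=\lambda\left(2-\lambda-\frac{\lambda(4+\lambda)}{v}\right).
\label{flow}
\end{equation}
Equation (\ref{id}) then gives $s\rho'''=u(\lambda^3+6\lambda^2+2v\lambda^2-3v\lambda)$. Hence $Z/u$ is linear in $v$:
\begin{equation}
Z=u(2P_3-vP_2),\qquad P_3=\lambda^3+6\lambda^2+3,\qquad P_2=-4\lambda^2+9\lambda-3 .
\label{Z}
\end{equation}
The pairs $(n,s)$ with $n\neq1$ and $s>0$ correspond diffeomorphically to the pairs $(\lambda,v)$ with
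\begin{equation}
0<\frac\lambda v<1,\qquad v>-1,\qquad k=\frac{\lambda v}{v-\lambda}<2 .
\label{dom}
\end{equation}
The inverse map is $u=2/(2-k)$, $n=(1+v)u^2$, $s^2=2(u-1)/(u^2v)$. On this domain $-1<\lambda<2$, so $P_3>0$ and $6+3\lambda^2-\lambda^4>0$. The zero set of $Z$ is $v=2P_3/P_2$. On it,
\[
v-\lambda=\frac{3(\lambda+1)(2\lambda^2-\lambda+2)}{P_2},\qquad
1+v=\frac{(\lambda+1)(2\lambda^2+6\lambda+3)}{P_2},
\]
\[
u=\frac{3(\lambda+1)(2\lambda^2-\lambda+2)}{6+3\lambda^2-\lambda^4}.
\]
These formulas show that (\ref{dom}) holds exactly when $\lambda$ is in one of the intervals
\[
I_-=\left(-1,\frac{\sqrt3-3}{2}\right),\qquad I_+=\left(\frac{9-\sqrt{33}}8,\frac{9+\sqrt{33}}8\right).
\]
They correspond to $n<1$ and $n>1$, respectively. For a given $n$, the zeros of $Z$ are thus in one-to-one correspondence with the solutions in $I_-\cup I_+$ of
\begin{equation}
n=N(\lambda)\equiv\frac{9(\lambda+1)^3(2\lambda^2+6\lambda+3)(2\lambda^2-\lambda+2)^2}{P_2\,(6+3\lambda^2-\lambda^4)^2}.
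\label{N}
\end{equation}
Differentiation of (\ref{N}), and of (\ref{Z}) with the help of (\ref{lam}) and (\ref{flow}), gives
\begin{equation}
\frac{d\ln N}{d\lambda}=\frac{2P_3P_7}{P_2(\lambda+1)(2\lambda^2+6\lambda+3)(2\lambda^2-\lambda+2)(6+3\lambda^2-\lambda^4)},
\end{equation}
\begin{equation}
sZ'\big|_{Z=0}=\frac{3u\lambda(\lambda+1)P_7}{P_2P_3},
\label{Zp}
\end{equation}
where
\begin{equation}
P_7=-8\lambda^7-20\lambda^6+20\lambda^5+29\lambda^4-6\lambda^3+267\lambda^2+24\lambda-126 .
\end{equation}

The coefficients of
\[
(\lambda+1)P_7=-8\lambda^8-28\lambda^7+49\lambda^5+23\lambda^4+261\lambda^3+291\lambda^2-102\lambda-126
\]
change sign twice. By Descartes' rule, $P_7$ has at most two positive roots, counted with multiplicity. Since $N\to\infty$ at both ends of $I_+$, the number of roots in $I_+$ is odd. So there is exactly one, $\lambda_+$, and it is a nondegenerate minimum of $N$.

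On $I_-$ put $y=-\lambda\in(1/2,1)$. Then
\[
\frac{dP_7}{d\lambda}\le120y^5+100y^4-534y+24\le24-314y<0 .
\]
The function $N$ is positive on $I_-$ and tends to zero at both ends. So it has exactly one stationary point $\lambda_-$ there, a nondegenerate maximum. The roots are $\lambda_-\approx-0.722$ and $\lambda_+\approx0.634$. They define the algebraic numbers
\begin{equation}
n_-=N(\lambda_-)\approx1.29\times10^{-3},\qquad n_+=N(\lambda_+)\approx25.8 .
\label{npm}
\end{equation}
Since $Z(0)=3(1+n)>0$, there are three cases.

(i) For $n_-<n<n_+$, $Z$ is positive everywhere.

(ii) For $n\notin[n_-,n_+]$, $Z$ has exactly two zeros $s_a<s_b$. They are simple by (\ref{Zp}), and $Z<0$ between them.

(iii) For $n=n_\pm$, $Z\ge0$ by continuity, and it has one zero $s_\pm$. This zero is exactly double. Indeed, the gradient of $Z$ does not vanish on its zero set, because $P_2\neq0$. Near $s_\pm$ this set has the form $n-n_\pm=c\,(s-s_\pm)^2+\dots$ with $c\ne0$, because the extremum of $N$ is nondegenerate.

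We also note that $u\to\sqrt n$ and $v,\lambda\to0$ as $s\to\infty$. Hence $\rho''\to2\sqrt n$, and both $W'$ and $W/s$ tend to infinity. Both tend to zero as $s\to0$.

We can now count the Davies points at $\Lambda=0$. Since $Y(0)=0$ and $Y'=sZ$, the function $Y$ has at most two positive zeros. So there are at most three Davies points, and exactly one if $Y\ge0$ everywhere.

If $Y$ takes negative values, its signs are $+,-,+$, and $W/s$ has a local maximum at the first zero $s_1$ of $Y$. From $(p/\sqrt s)'=Y/(2s^{3/2})$ we get $p(s_1)>0$. For $\gamma=s_1/W(s_1)$ the temperature there is $\tau=2\gamma xp>0$. For slightly larger $\gamma$, the function $\tau(x)$ has a maximum, a minimum close to $s_1$, and another maximum. The minimum is positive, so all three are Davies points.

It remains to see when $Y$ takes negative values. Equation (\ref{Y}) reads
\begin{equation}
Y=k\left(1+\frac3v-\frac{2kv}{k+v}\right)+\ln u,\qquad k=2-\frac2u .
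\label{Ylog}
\end{equation}
At fixed $u$ this decreases as $|v|$ grows, that is, as $n$ moves away from $1$. It does become negative on both sides. For $u=2$ and $v\to\infty$ it tends to $\ln2-1$, and for $u=1/9$ and $v\to-1$ it tends to $32/17-\ln9$. Hence $Y$ takes negative values exactly when $n\notin[d_-,d_+]$, where
\begin{equation}
d_-=\sup_{Y<0,\;u<1}(1+v)u^2\approx5.1\times10^{-5},\qquad
d_+=\inf_{Y<0,\;u>1}(1+v)u^2\approx58.8 .
\label{dpm}
\end{equation}
Here $Y$ is the function (\ref{Ylog}) on the set $u>0$, $v>-1$, $(u-1)v>0$.

\begin{result}
For $\Lambda=0$ and $d_-\le n\le d_+$, the logarithmic BH has exactly one Davies point for every $\gamma$. For every other $n$ it has at most three, and exactly three on an open interval of $\gamma$.
\end{result}

Now let $\Lambda<0$, so that $\Pi$ is proportional to the thermodynamic pressure \cite{KM}. Critical points are defined by $\tau_x=\tau_{xx}=0$. By (\ref{T}) and (\ref{Tx}) they are given by
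\begin{equation}
\gamma W'=1,\qquad \Pi=\gamma Y,\qquad \tau=4\gamma xs^2\rho'' .
\label{crit}
\end{equation}
We must check that $\Pi$ and $\tau$ are positive. Since $W'=2\sqrt s\,(\sqrt s\,\rho')'$,
\begin{equation}
Y=\int_0^s\bigl[W'(s)-W'(\xi)\bigr]d\xi,\qquad
\rho''=\frac{1}{4s^{3/2}}\int_0^s\bigl[W'(s)-W'(\xi)\bigr]\frac{d\xi}{\sqrt\xi}.
\label{pos}
\end{equation}
Suppose that $W'(s)=1/\gamma$ is the maximum of $W'$ on $[0,s]$. Then (\ref{pos}) gives $\Pi>0$ and $\tau>0$. Equation (\ref{Tx}) gives $\tau_x\ge0$ at all larger radii, so the critical point is an event horizon.

In cases (i) and (iii), $W'$ increases strictly from $0$ to $\infty$. There is then exactly one critical point for each $\gamma$. In case (iii), with $\gamma=1/W'(s_\pm)$, the function $\tau_x$ has a zero of order four. So $\tau-\tau_c\propto(x-x_c)^5$ to leading order, instead of the usual cubic law. This is a tricritical point.

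In case (ii), $W'$ has three intervals of monotonicity, so there are at most three critical points. For $1/\gamma=W'(s_a)$, both solutions of $\gamma W'=1$ have the maximum property used above. By continuity, for slightly larger $\gamma$ there are three critical event horizons with $\Pi,\tau>0$.

Three critical points do not by themselves imply that three phases coexist, so we examine the free energy. At given $\gamma,\Pi,\tau>0$, the equilibrium phases among these BHs are the global minima of
\begin{equation}
\Psi(x)=\frac{2G}{r_0}(m-T_HS)=x-\frac{\tau x^2}{2}+\frac{\Pi x^3}{3}+\gamma U(x),
\end{equation}
where $\tau$ is now a fixed parameter. A global minimum $x$ is an event horizon, since $\mu(y)-\mu(x)\ge\tau(y^2-x^2)/2>0$ for $y>x$. If there are $j$ global minima, then $\Psi_x$ has at least $2j-1$ distinct zeros and $\Psi_{xxx}$ has at least $2j-3$. But $\Psi_{xxxx}=4\gamma Z/x^5$. Hence $j\le2$ in cases (i) and (iii), and $j\le3$ in case (ii).

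Finally we show that $j=3$ occurs for every $n$ in case (ii). We need a cubic polynomial that touches $U$ from below at three points and has coefficients of the right signs. Let $x_a=s_a^{-1/2}$. Then $U_{xxxx}>0$ for $x>x_a$, and $U_{xxxx}<0$ just to the left of $x_a$. For $X\ge x_a$ and $\epsilon\ge0$, let
\[
Q(x)=c_0-c_1x+\frac{c_2x^2}{2}-\frac{c_3x^3}{3}
\]
be the cubic that agrees with $U$ to first order at $X$ and at $X+\epsilon$. For $\epsilon=0$ it is the Taylor cubic at $X$. We have
\begin{equation}
U-Q=(x-X)^2(x-X-\epsilon)^2\,\Delta(x;X,\epsilon).
\label{div}
\end{equation}
The divided difference $\Delta$ is continuous. It is a weighted average of $U_{xxxx}/24$ over the interval spanned by $x$, $X$ and $X+\epsilon$. In particular, $\Delta>0$ when $x\ge x_a$ and $X>x_a$. Define
\[
\Delta_{\min}(X,\epsilon)=\min_{0<x\le x_a}\Delta(x;X,\epsilon).
\]
This minimum is attained and is continuous, because $\Delta\to+\infty$ as $x\to0$, locally uniformly in $(X,\epsilon)$.

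The sign of $U_{xxxx}$ to the left of $x_a$ gives $\Delta_{\min}(x_a,0)<0$. Hence $\Delta_{\min}(X_1,0)<0$ for some $X_1>x_a$. As $X\to\infty$, the $i$-th derivative of $U$ at $X$ is ${\cal O}(X^{-1-i})$. The Taylor cubic then tends to zero uniformly on $(0,x_a]$, where $U\ge U(x_a)>0$. Hence $\Delta_{\min}(X_2,0)>0$ for some $X_2>X_1$.

For every small $\epsilon>0$ there is therefore an $X\in(X_1,X_2)$ with $\Delta_{\min}(X,\epsilon)=0$. By (\ref{div}), $U-Q$ is then nonnegative. It vanishes at $X$, at $X+\epsilon$, and at a point to the left of $x_a$.

At $\epsilon=0$, Eqs. (\ref{A}), (\ref{Ax}) and (\ref{Tx}) give
\[
c_1=W',\qquad c_2=4Xs^2\rho'',\qquad c_3=Y\qquad(s=X^{-2}).
\]
Since $W'$ increases on $[0,s_a]$, these are positive for $X\in[X_1,X_2]$ by (\ref{pos}). By compactness they remain positive for small $\epsilon$. Set $\gamma=1/c_1$, $\tau=c_2/c_1$ and $\Pi=c_3/c_1$. Then $\Psi=\gamma(U-Q)+\gamma c_0$ has three global minima.

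\begin{result}
Let $\Lambda<0$ in the logarithmic model. For $n_-\le n\le n_+$ there is exactly one critical point for each $\gamma$, and there is no triple point. For $n=n_\pm$ the critical point is tricritical at exactly one value of $\gamma$.

For $n\notin[n_-,n_+]$ there are at most three critical points, and exactly three on an open interval of $\gamma$. For every such $n$, some $\gamma$ admits a triple point with positive temperature and pressure. Four phases never coexist.
\end{result}

\section{Conclusion}

We have shown that, in every admissible theory, a dyonic BH shares basic properties with the RN solution when its charges are not too unequal. It has at most two horizons for $|q_m|\le3\sqrt3\,|q_e|$ and $\Lambda\le0$, and at most three for $|q_m|\le\sqrt3\,|q_e|$ and any $\Lambda$. For $\Lambda=0$ it has one Davies point in the interval (\ref{win}). None of these ranges can be enlarged, and outside them no bound holds for all admissible theories.

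For logarithmic electrodynamics the metric is given by (\ref{A}), (\ref{ulog}) and (\ref{closed}). The table lists the largest possible numbers. Each is reached, for suitable values of the remaining parameters, exactly in the stated range of $n=q_m^2/q_e^2$.

\begin{center}
\small
\begin{tabular}{lclc}
\hline
Quantity & Maximum & Range of $n$ & Eq.\\
\hline
Horizons, $\Lambda=0$ & 4 & $n>n_4\approx402$ & (\ref{n4})\\
Horizons, $\Lambda>0$ & 5 & $n>(419+130\sqrt{10})/8$ & (\ref{n5})\\
Davies points, $\Lambda=0$ & 3 & $n\notin[d_-,d_+]\approx[5.1\times10^{-5},\,58.8]$ & (\ref{dpm})\\
Critical points, $\Lambda<0$ & 3 & $n\notin[n_-,n_+]\approx[1.29\times10^{-3},\,25.8]$ & (\ref{npm})\\
Coexisting phases, $\Lambda<0$ & 3 & $n\notin[n_-,n_+]$ & (\ref{npm})\\
\hline
\end{tabular}
\end{center}

These results concern static solutions and their thermodynamics at fixed charges. We have not studied dynamical stability. The extra horizons for $\Lambda\le0$ require a region of negative tangential pressure, where the strong energy condition fails. They are therefore consistent with the two-horizon theorem for causal theories \cite{HHK}, \cite{RT}.

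\end{document}
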